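\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hull}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[NLS with bounded radial data]{The defocusing nonlinear Schr\"odinger equation with bounded radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the defocusing cubic nonlinear Schr\"odinger equation in dimensions two, three, and four is globally well-posed for smooth bounded radial data, with no assumption of decay or smallness. We deduce this from a principle that needs no symmetry: if a smooth bounded datum blows up, then so does a spatially recurrent limit of its translates.
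\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solutions $u:\R\times\R^d\to\C$ of the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
iu_t=-\Delta u+|u|^{p-1}u
\end{equation}
that do not decay at spatial infinity. Unless stated otherwise, we assume that
\begin{equation}\label{range}
d\geq 2,\qquad p\geq 3\text{ is an odd integer},\qtq{and}(d-2)(p-1)\leq 4.
\end{equation}
These are the algebraic nonlinearities that are at most energy-critical. The main case is the cubic, or Gross--Pitaevskii, equation in dimensions $2$, $3$, and $4$.

A wave train in a condensate or an optical medium may fill a region far larger than its wavelength. It is then natural to model it by a field that is merely bounded. We will work in the Fr\'echet space
\[
\B=\bigl\{f\in C^\infty(\R^d):\ \partial^\alpha f\in L^\infty\text{ for every }\alpha\bigr\}.
\]
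Each $f\in\B$ launches a unique $\B$-valued solution $u_f$, defined on a maximal forward interval $[0,T_*(f))$; see Lemma~\ref{l:local}. The mass and the energy of this solution are typically infinite, so the usual route to global existence is closed.

Whether such solutions are global was asked by Dodson, Soffer, and Spencer \cite{DSS}; for the formulation on $\R^d$, see \cite{Spencer}. For the cubic equation on the line, which is completely integrable, an affirmative answer was recently obtained in \cite{Klaus,KWXZ}. In higher dimensions, the large-data theorems known to us require periodicity or an integrability condition at infinity.

Our main result answers the question for the cubic equation with radial data. In fact, the symmetry is needed only in the following weak sense.

\begin{defn}\label{d:radial}
We call $f\in\B$ \emph{asymptotically radial} if its angular gradient vanishes at infinity:
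\[
\Bigl|\nabla f(x)-\tfrac{x}{|x|}\bigl(\tfrac{x}{|x|}\cdot\nabla f(x)\bigr)\Bigr|\to0\qtq{as}|x|\to\infty.
\]
\end{defn}

No rate of convergence is required, and the radial derivative is unrestricted.

\begin{thrm}\label{t:main}
Let $p=3$ and $d\in\{2,3,4\}$.\\
{\upshape(a)} For every asymptotically radial $f\in\B$, there is a unique solution $u_f\in C^1(\R;\B)$ of \eqref{NLS} with $u_f(0)=f$.\\
{\upshape(b)} Let $S\subset\B$ be a bounded set of radial functions and let $T>0$. Then $\{u_f:f\in S\}$ is bounded in $C([-T,T];\B)$. If $f_j\in S$ converge locally uniformly to $f$, then $u_{f_j}\to u_f$ locally uniformly, together with all spatial derivatives.\\
{\upshape(c)} Let $f$ be as in {\upshape(a)} and let $z_0\in H^1(\R^d)$ be arbitrary. Then there is a unique
\[
z\in C(\R;H^1)\cap L^3_{\mathrm{loc}}\bigl(\R;W^{1,\frac{6d}{3d-4}}\bigr)\qtq{with}z(0)=z_0
\]
for which $u_f+z$ solves \eqref{NLS}.
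\end{thrm}

Part (b) shows that, for radial $f$, the solution $u_f$ is the infinite-volume limit of the finite-energy solutions obtained by smoothly cutting off $f$ outside large balls. Some restriction on the dimension is necessary: in $\R^8$, the defocusing cubic equation has smooth decaying radial solutions that blow up \cite{MRRS}.

Radial data of this kind can send an unending train of waves toward the origin, where geometric focusing amplifies them. We will see that this cannot cause blowup, because the lifespan is decided entirely at spatial infinity. To state this precisely, we need some terminology from topological dynamics.

We write $\tau_yf=f(\cdot+y)$ and give each bounded subset of $\B$ the topology of locally uniform convergence. This topology is metrizable. By the Arzel\`a--Ascoli theorem, it agrees with that of $C^\infty_{\mathrm{loc}}$, and the closure of a bounded set is again bounded and is compact.

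\begin{defn}\label{d:hull}
An \emph{invariant set} is a non-empty, bounded, translation-invariant subset of $\B$ that is closed under locally uniform convergence. Each $f\in\B$ generates two invariant sets, its \emph{hull} and its \emph{hull at infinity}:
\[
\Hull(f)=\overline{\{\tau_yf:y\in\R^d\}}\qtq{and}\Hull_\infty(f)=\bigcap_{R>0}\overline{\{\tau_yf:|y|\geq R\}}.
\]
We say that $f$ is \emph{recurrent} if $f\in\Hull_\infty(f)$.
\end{defn}

The next result involves no symmetry assumption and holds throughout the range \eqref{range}.

\begin{thrm}\label{t:recurrent}
Let $X$ be an invariant set and let $0<T<\infty$. Suppose that $T_*(g)>T$ for every recurrent $g\in X$. Then $T_*(f)>T$ for every $f\in X$, and $\{u_f:f\in X\}$ is bounded in $C([0,T];\B)$.

Consequently, every $f\in\B$ satisfies
\begin{equation}\label{lifespan}
T_*(f)=\min_{g\in\Hull_\infty(f)}T_*(g).
\end{equation}
If $T_*(f)<\infty$, then the minimum is attained at a recurrent $g$.
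\end{thrm}

The simplest recurrent functions that are not periodic are the quasi-periodic ones. Our arguments also give global solutions for arbitrarily large data of this type, provided the frequencies are generic in the sense of Baire. Here $\T^n=\R^n/\Z^n$.

\begin{thrm}\label{t:qp}
For each $n\geq1$ there is a dense $G_\delta$ set $\mathcal G\subset\R^{n\times d}$ with the following property. For every $\Lambda\in\mathcal G$ and every real-analytic $g:\T^n\to\C$, the datum $g(\Lambda x)$ generates a global solution $u\in C^1(\R;\B)$ of \eqref{NLS}. Moreover, $u(t,x)=G(t,\Lambda x)$ for some $G\in C(\R\times\T^n)$.
\end{thrm}

We make no claim about the Lebesgue measure of $\mathcal G$, and none of our bounds is quantitative. We also do not settle the question of \cite{DSS} for general data in dimensions $d\geq2$; Theorem~\ref{t:recurrent} reduces it to the case of recurrent data.

\subsection{Outline of the proof}
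Suppose that the data in $\Hull_\infty(f)$ generate uniformly bounded solutions on $[0,T]$. We would like to conclude that $u_f$ resembles these solutions far from the origin. However, \eqref{NLS} has infinite speed of propagation, and a comparison of this kind presupposes the very bounds on $u_f$ that we are seeking. Patching the limiting solutions together does not work either. As $f$ approaches its limits at no particular rate, the resulting error need not be square integrable.

Instead, we modify the equation by switching off the nonlinearity on each unit cube where the solution is too large. The modified flow is global in $\B$ and is continuous under locally uniform convergence; see Lemma~\ref{l:truncated}. A compactness argument then shows that the switch is triggered on only finitely many cubes. Thus the modified solution $U$ satisfies \eqref{NLS} \emph{exactly} outside a ball.

The remaining error is smooth and compactly supported, although it is not small. In Section~\ref{s:finite} we show that such an error can be removed by adding a finite-energy correction to $U$. This is the only step in the proof of Theorem~\ref{t:recurrent} that uses the defocusing sign and the inequality in \eqref{range}.

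To pass from uniform bounds on $\Hull_\infty(f)$ to a hypothesis on individual recurrent data, we select a minimal invariant set on which the solutions fail to be uniformly bounded. We prove that this set is the hull of a single datum $g$. The preceding argument and minimality then force $g$ to be recurrent. This is carried out in Section~\ref{s:infinity}.

Finally, all limits at infinity of an asymptotically radial function depend on just one variable. In Section~\ref{s:main} we combine this observation with the one-dimensional theory to obtain Theorem~\ref{t:main}.

\subsection{Summary of existing literature}
The paper \cite{DSS} proves polynomial bounds for the lattice equation, local existence for analytic data on the line, and global existence for a regularized nonlinearity. For the defocusing cubic equation on the line, Klaus \cite{Klaus} proved global well-posedness in the modulation space $M^{\infty,1}$, while Kotani, Wang, Xu, and Zhang \cite{KWXZ} constructed global classical solutions for all $W^{5,\infty}$ data. These are the results closest to ours, and \cite{Klaus} is an input to Theorem~\ref{t:main}.

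For the local theory with almost periodic or quasi-periodic data, see \cite{DLX,Oh1} and, in higher dimensions, \cite{Xu}. Global results in one dimension include \cite{Oh2} for certain limit-periodic data and \cite{FLLZ} for small quasi-periodic data.

In higher dimensions, data with a non-zero modulus at infinity and finite renormalized energy were treated by G\'erard \cite{Gerard} and Gallo \cite{Gallo}, and in the energy-critical case by Killip, Oh, Pocovnicu, and Vi\c san \cite{KOPV}. Such data have square-integrable gradient. This excludes even $f(x)=\cos|x|$, whose kinetic energy in a ball grows like the volume of the ball.

Several of our tools have clear precedents. The relative energy estimate in Section~\ref{s:finite} is of the type used in \cite{Gallo,KK}, and the comparison with the pure-power equation follows \cite{KOPV,TVZ}. Truncating a nonlinearity according to a norm of the solution is common for stochastic equations \cite{dBD}; here we do so cube by cube. Formula \eqref{lifespan} is a nonlinear counterpart of the description of essential spectra through limits at infinity; see \cite{LS} and the references therein. The use of a minimal counterexample recalls both Birkhoff's recurrence theorem and the method of \cite{KM}, although we minimize with respect to inclusion rather than energy.

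\subsection{Examples}
Asymptotically radial functions form a translation-invariant algebra. Theorem~\ref{t:main} therefore covers every finite superposition of spherical waves with different centers, such as $\sum a_j\cos(k_j|x-x_j|)$. It also covers all vortices and spirals in $\B$ of the form $e^{im\theta}h(|x|)$ on $\R^2$. Here are three further consequences of \eqref{lifespan}.

\emph{Decaying perturbations.} If $\phi\in\B$ tends to zero at infinity, however slowly, then $\Hull_\infty(f+\phi)=\Hull_\infty(f)$. Hence $T_*(f+\phi)=T_*(f)$.

\emph{Distorted crystals.} Let $p=3$, $d\in\{2,3\}$, and $f=g\circ\Theta$, where $g\in C^\infty(\T^d)$ and $\Theta:\R^d\to\R^d$. Suppose that $\nabla\Theta$ has entries in $\B$, that $|\det\nabla\Theta|\geq c>0$ outside a ball, and that $\nabla^2\Theta\to0$ at infinity. Every element of $\Hull_\infty(f)$ is then periodic and so generates a global solution by \cite{BGT}. Hence $T_*(f)=\infty$.

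\emph{Crossing fronts.} Let $p=3$, $d\leq4$, and $f(x)=\Phi\bigl(h_1(\omega_1\cdot x),\dots,h_m(\omega_m\cdot x)\bigr)$. Here $\Phi$ is smooth, each $h_j$ is bounded along with all its derivatives, and $h_j'\to0$ at $\pm\infty$. A product of dark solitons has this form. If the $\omega_j$ do not span $\R^d$, then $f$ depends on fewer than $d$ variables. If they do, then every element of $\Hull_\infty(f)$ has the same form with a smaller $m$. Induction on $d+m$, with \cite{Klaus} covering $d=1$, shows that $T_*(f)=\infty$.

\section{Preliminaries}\label{s:prelim}

The results of this section hold for all $d\geq1$ and all odd $p$. We write $F(u)=|u|^{p-1}u$, which is a polynomial in $u$ and $\bar u$, and $\|f\|_{C^k}=\max_{|\alpha|\leq k}\|\partial^\alpha f\|_{L^\infty}$. The notation $A\lesssim B$ means $A\leq CB$. The constant may always depend on $d$, $p$, and the number of derivatives involved.

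Fix a non-negative $\varphi\in C_c^\infty((-1,1)^d)$ satisfying $\sum_{n\in\Z^d}\varphi(\cdot-n)\equiv1$, and let $P_n$ be the Fourier multiplier with symbol $\varphi(\xi-n)$. For integers $k\geq0$, the modulation space $M^k$ is the Banach space with norm
\[
\|f\|_{M^k}=\sum_{n\in\Z^d}\langle n\rangle^k\|P_nf\|_{L^\infty}.
\]
Thus $M^0$ is the space usually denoted $M^{\infty,1}$. We will use three standard estimates \cite{BGOR,BO}:
\begin{gather}
\|f\|_{C^k}\lesssim\|f\|_{M^k}\lesssim\|f\|_{C^{k+d+1}},\label{embed}\\
\|fg\|_{M^k}\lesssim\|f\|_{M^k}\|g\|_{M^0}+\|f\|_{M^0}\|g\|_{M^k},\label{tame}\\
\|e^{it\Delta}f\|_{M^k}\lesssim_T\|f\|_{M^k}\qtq{for}|t|\leq T.\label{group}
\end{gather}
The first follows from Bernstein's inequalities and shows that $\B=\bigcap_kM^k$. The second holds because $P_n(P_{n'}f\,P_{n''}g)=0$ unless $|n-n'-n''|\lesssim1$. For the third, note that by Galilean invariance the $L^1$ norm of the kernel of $e^{it\Delta}P_n$ is independent of $n$.

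The group $e^{it\Delta}$ is strongly continuous on each $M^k$. For functions in $C([0,T];\B)$, the differential and Duhamel formulations of \eqref{NLS} are therefore equivalent.

\begin{lem}\label{l:local}
Each $f\in M^0$ generates a unique maximal solution $u_f\in C([0,T_*(f));M^0)$. If $f\in\B$, then $u_f\in C^1([0,T_*(f));\B)$. If, in addition, $T\leq T_*(f)$ is finite and $\|u_f(t)\|_{C^{d+1}}\leq A$ on $[0,T)$, then $T<T_*(f)$ and
\begin{equation}\label{persist}
\sup_{0\leq t\leq T}\|u_f(t)\|_{M^k}\leq C(k,A,T)\|f\|_{M^k}\qtq{for all}k\geq0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{tame} and \eqref{group}, Picard iteration converges in $M^k$ on a time interval that depends only on $\|f\|_{M^k}$. The same estimates give
\[
\|u_f(t)\|_{M^k}\lesssim_T\|f\|_{M^k}+\int_0^t\|u_f(s)\|_{M^0}^{p-1}\|u_f(s)\|_{M^k}\,ds.
\]
By Gronwall's inequality, the solution persists in every $M^k$ for as long as its $M^0$ norm remains bounded. By \eqref{embed}, that norm is controlled by the $C^{d+1}$ norm.
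\end{proof}

\begin{lem}\label{l:compact}
Let $f_j$ be a bounded sequence in $\B$ that converges locally uniformly to $f$. Suppose that $T_*(f_j)>T$ and $\|u_{f_j}(t)\|_{C^{d+1}}\leq A$ for all $j$ and all $t\in[0,T]$. Then $f$ has the same two properties. Moreover, $u_{f_j}\to u_f$ uniformly on compact subsets of $[0,T]\times\R^d$, together with all spatial derivatives.
\end{lem}

\begin{proof}
By \eqref{persist} and the equation, the sequence $u_{f_j}$ is bounded in $C^1([0,T];\B)$. By Arzel\`a--Ascoli, every subsequence has a further subsequence that converges in the stated sense. Any such limit $u$ is a bounded Lipschitz map from $[0,T]$ into each $C^k$ and obeys $\|u(t)\|_{C^{d+1}}\leq A$. Passing to the limit pointwise, we find
\[
u(t)=f+i\int_0^t\bigl[\Delta u(s)-F(u(s))\bigr]\,ds.
\]
Lemma~\ref{l:local} now shows that $T_*(f)>T$ and $u=u_f$. As the limit is unique, the whole sequence converges.
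\end{proof}

\begin{defn}
A set $X\subset\B$ is \emph{$T$-regular} if $T_*(f)>T$ for all $f\in X$ and there is an $A<\infty$ so that $\|u_f(t)\|_{C^{d+1}}\leq A$ for all $f\in X$ and $t\in[0,T]$.
\end{defn}

The union of two $T$-regular sets is $T$-regular. Since \eqref{NLS} commutes with translations, Lemma~\ref{l:compact} shows that
\begin{equation}\label{hull}
T_*(f)>T\quad\Longrightarrow\quad\Hull(f)\text{ is $T$-regular}.
\end{equation}

\section{Finite-energy perturbations}\label{s:finite}

From now on we assume \eqref{range}. Define exponents $r$ and $q$ by
\[
\tfrac2p+\tfrac dr=\tfrac d2\qtq{and}\tfrac{p-1}q+\tfrac1r=\tfrac12.
\]
Thus $(p,r)$ is a non-endpoint Strichartz pair and $q=\frac12dp(p-1)$. For a time interval $I$, let
\[
Z^k=H^k\cap W^{k,r},\qquad Y^k(I)=L^p(I;Z^k),\qquad S^k(I)=C(I;H^k)\cap Y^k(I).
\]
When $|I|\leq1$ and $t_0\in I$, the Strichartz inequality reads
\begin{equation}\label{Strichartz}
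\|z\|_{S^k(I)}\lesssim\|z(t_0)\|_{H^k}+\|iz_t+\Delta z\|_{L^1(I;H^k)}.
\end{equation}

Sobolev embedding gives $Z^1\hookrightarrow L^q$. Indeed, for $d=2$ we have $H^1\hookrightarrow L^q$. For $(d,p)=(3,3)$, $(3,5)$, and $(4,3)$, we have $(r,q)=(\frac{18}5,9)$, $(\frac{30}{11},30)$, and $(3,12)$, respectively, and $W^{1,r}\hookrightarrow L^q$ in each case.

\begin{lem}\label{l:product}
For integers $k\geq1$ and $1\leq j\leq p$,
\begin{equation}\label{product}
\|z_1\cdots z_j\|_{L^1(I;H^k)}\lesssim|I|^{\frac{p-j}p}\sum_{i=1}^j\|z_i\|_{Y^k(I)}\prod_{\ell\neq i}\|z_\ell\|_{Y^1(I)}.
\end{equation}
\end{lem}

\begin{proof}
Define $r_j\in[2,r]$ by $\frac{j-1}q+\frac1{r_j}=\frac12$, and observe that $Z^k\hookrightarrow W^{k,r_j}$. If $m=\sum|\alpha_i|$ satisfies $1\leq m\leq k$, then the H\"older and Gagliardo--Nirenberg inequalities yield
\[
\Bigl\|\prod_i\partial^{\alpha_i}z_i\Bigr\|_{L^2}\lesssim\prod_i\|z_i\|_{L^q}^{1-\frac{|\alpha_i|}m}\|z_i\|_{W^{m,r_j}}^{\frac{|\alpha_i|}m}
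\lesssim\sum_i\|z_i\|_{Z^k}\prod_{\ell\neq i}\|z_\ell\|_{Z^1}.
\]
For $m=0$, the final bound follows from H\"older's inequality alone. Now integrate in time.
\end{proof}

We rely on the global theory for finite-energy data, in the following form. For the subcritical cases, see \cite{Cazenave}. The case $(d,p)=(3,5)$ is due to Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}, and the case $(4,3)$ to Ryckman and Vi\c san \cite{RV}.

\begin{thrm}[\cite{Cazenave,CKSTT,RV}]\label{t:H1}
For every $E>0$ there is an $L(E)<\infty$ so that each $v_0$ with $\|v_0\|_{H^1}\leq E$ generates a solution $v$ of \eqref{NLS} with $\|v\|_{S^1([0,1])}\leq L(E)$.
\end{thrm}

The next proposition extends this theorem to allow a smooth bounded background and a source term, both of arbitrary size.

\begin{prop}\label{p:finite}
Let $U\in C^1([0,T];\B)$ and let $e\in C([0,T];H^k)$ for every $k$. For each $z_0\in H^1$, the problem
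\begin{equation}\label{z eq}
iz_t=-\Delta z+F(U+z)-F(U)+e,\qquad z(0)=z_0,
\end{equation}
has a unique solution $z\in S^1([0,T])$. If $z_0\in H^k$ for every $k$, then $z\in C^1([0,T];H^k)$ for every $k$.
\end{prop}

\begin{proof}
Throughout the proof, constants may depend on $U$, $e$, and $T$. We abbreviate $N(z)=F(U+z)-F(U)$. Then $N(z)=F(z)+R(z)$, where $R$ is a polynomial in $z$ and $\bar z$ whose terms have degrees $1,\dots,p-1$ and whose coefficients are bounded in $\B$.

Suppose first that $z_0$ belongs to every $H^k$. As $d\leq4$, the space $H^3$ is an algebra. Hence \eqref{z eq} has a local solution, which belongs to every $H^k$ and can be continued for as long as its $H^3$ norm remains bounded. In Steps 1--3 we bound this solution uniformly on its interval of existence.

\smallskip
\emph{Step 1: Energy.} Let
\[
Q(U,z)=\tfrac2{p+1}\bigl(|U+z|^{p+1}-|U|^{p+1}\bigr)-2\Re\bigl(\overline{F(U)}z\bigr).
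\]
This is non-negative by convexity. It is also a polynomial whose terms have degree at least two in $z$, and its only term of degree $p+1$ in $z$ is $\frac2{p+1}|z|^{p+1}$. Therefore
\[
|z|^{p+1}\lesssim Q+|z|^2,\qquad|\nabla_UQ|\lesssim|z|^2+|z|^p,\qtq{and}|N(z)|\lesssim|z|+|z|^p.
\]
Using \eqref{z eq}, we compute
\begin{align*}
\frac d{dt}\int|\nabla z|^2+Q(U,z)\,dx&=2\Re\int\overline{\bigl(-\Delta z+N(z)\bigr)}\,(-ie)\,dx+\int\nabla_UQ\cdot U_t\,dx,\\
\frac d{dt}\int|z|^2\,dx&=2\Re\int(-i\bar z)\bigl(N(z)+e\bigr)\,dx.
\end{align*}
After moving the Laplacian onto $e$, we see that
\[
\mathcal E(t)=1+\int|\nabla z|^2+|z|^2+Q(U,z)\,dx\qtq{satisfies}\mathcal E'\lesssim\mathcal E.
\]
As $H^1\hookrightarrow L^{p+1}$, it follows that $\|z(t)\|_{H^1}\leq E$, where $E$ depends on $z_0$ only through a bound on $\|z_0\|_{H^1}$.

\smallskip
\emph{Step 2: Spacetime bounds.} Let $I=[t_0,t_1]$ be contained in the interval of existence, with $|I|\leq\sigma\leq1$. Let $v$ be the solution of \eqref{NLS} with $v(t_0)=z(t_0)$. By Theorem~\ref{t:H1}, $\|v\|_{Y^1(I)}\leq L(E)$. The difference $w=z-v$ satisfies
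\[
iw_t+\Delta w=F(v+w)-F(v)+R(v+w)+e,\qquad w(t_0)=0.
\]
Given $J=[a,b]\subset I$, write $\beta=\|v\|_{Y^1(J)}+\|w\|_{Y^1(J)}$. From \eqref{Strichartz} and \eqref{product}, we obtain
\[
\|w\|_{S^1(J)}\leq C\|w(a)\|_{H^1}+C\beta^{p-1}\|w\|_{Y^1(J)}+C\sigma^{\frac1p}(1+\beta)^{p-1}.
\]

Choose $0<\delta\leq\frac12$ so that $C(2\delta)^{p-1}\leq\frac12$. Divide $I$ into at most $1+(L(E)/\delta)^p$ intervals $J$ on which $\|v\|_{Y^1(J)}\leq\delta$. On each of these, for as long as $\|w\|_{Y^1}\leq\delta$, we have
\[
\|w\|_{S^1}\leq2C\|w(a)\|_{H^1}+2^pC\sigma^{\frac1p}.
\]
If $\sigma=\sigma(E)$ is sufficiently small, then induction over these intervals and a continuity argument show that $\|w\|_{Y^1(J)}\leq\delta$ on all of them. This bounds $\|z\|_{Y^1(I)}$ in terms of $E$. Summing over at most $1+T/\sigma$ intervals $I$, we bound the $Y^1$ norm of $z$ on its entire interval of existence, again in terms of $E$.

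\smallskip
\emph{Step 3: Higher regularity.} For $J=[a,b]$ with $|J|\leq1$, \eqref{Strichartz} and \eqref{product} give
\[
\|z\|_{S^3(J)}\lesssim1+\|z(a)\|_{H^3}+\bigl(|J|^{\frac1p}+\|z\|_{Y^1(J)}\bigr)^{p-1}\|z\|_{Y^3(J)}.
\]
By Step 2, the interval of existence can be divided into finitely many pieces on which the last term may be absorbed into the left-hand side. Thus $\|z(t)\|_{H^3}$ remains bounded and $z$ extends to all of $[0,T]$.

\smallskip
\emph{Step 4: General data.} In the same way, any two solutions $z,\tilde z\in S^1(J)$ satisfy
\[
\|z-\tilde z\|_{S^1(J)}\lesssim\|z(a)-\tilde z(a)\|_{H^1}+\bigl(|J|^{\frac1p}+\|z\|_{Y^1(J)}+\|\tilde z\|_{Y^1(J)}\bigr)^{p-1}\|z-\tilde z\|_{Y^1(J)}.
\]
After subdividing $[0,T]$, this yields uniqueness. Combined with Step 2, it also shows that the map $z_0\mapsto z\in S^1([0,T])$ is Lipschitz with respect to the $H^1$ norm on $H^1$-bounded sets of smooth data. Existence for general $z_0\in H^1$ follows by density.
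\end{proof}

\section{Localization at infinity}\label{s:infinity}

In this section we prove Theorem~\ref{t:recurrent}. We begin by constructing the modified flow described in the introduction.

Given $A>0$, let $\vartheta:[0,\infty)\to[0,1]$ be a Lipschitz function that equals $1$ on $[0,A+1]$ and vanishes on $[A+2,\infty)$. Writing $D_n=n+[-1,1]^d$, we define
\[
\chi[f](x)=\sum_{n\in\Z^d}\vartheta\bigl(\|f\|_{C^{d+1}(D_n)}\bigr)\varphi(x-n)\qtq{and}F_A(f)=F\bigl(\chi[f]f\bigr).
\]
The modified equation is
\begin{equation}\label{NLSA}\tag{NLS${}_A$}
iU_t=-\Delta U+F_A(U).
\end{equation}
For functions that satisfy $\|U(t)\|_{C^{d+1}}\leq A+1$, it coincides with \eqref{NLS}.

\begin{lem}\label{l:truncated}
Each $f\in\B$ generates a unique global solution $t\mapsto\Psi_tf$ of \eqref{NLSA} in $C^1([0,\infty);\B)$. The flow $\Psi_t$ commutes with translations by $\Z^d$. For each $T>0$, the functional
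\begin{equation}\label{Gamma}
\Gamma(f)=\sup_{0\leq t\leq T}\|\Psi_tf\|_{C^{d+1}(D_0)}
\end{equation}
is continuous on bounded subsets of $\B$ with respect to locally uniform convergence.
\end{lem}

\begin{proof}
Directly from the definition of $\chi$, for every $k$ we have
\[
\|\chi[f]\|_{C^k}\lesssim1,\qquad\|\chi[f]-\chi[g]\|_{C^k}\lesssim_A\|f-g\|_{C^{d+1}},\qtq{and}\|\chi[f]f\|_{C^{d+1}}\lesssim A+2.
\]
Together with \eqref{embed} and \eqref{tame}, the first two bounds show that $F_A$ is Lipschitz on bounded subsets of $M^k$ whenever $k\geq d+1$. Thus \eqref{NLSA} is locally well-posed in each of these spaces. Using also the third bound, we get
\[
\|F_A(f)\|_{M^k}\lesssim\|\chi[f]f\|_{M^0}^{p-1}\|\chi[f]f\|_{M^k}\lesssim(A+2)^{p-1}\|f\|_{M^k}.
\]
By Gronwall's inequality, solutions are global and satisfy
\begin{equation}\label{Psi bound}
\sup_{0\leq t\leq T}\|\Psi_tf\|_{M^k}\leq C(k,A,T)\|f\|_{M^k}.
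\end{equation}
As $F_A$ commutes with integer translations, so does $\Psi_t$.

Now let $f_j$ be bounded in $\B$ and converge locally uniformly to $f$. By \eqref{Psi bound}, the solutions $U_j(t)=\Psi_tf_j$ are bounded in $C^1([0,T];\B)$. As in Lemma~\ref{l:compact}, any subsequence has a further subsequence that converges, with all spatial derivatives and uniformly on compact subsets of $[0,T]\times\R^d$, to some $U\in C([0,T];\B)$.

The restriction of $F_A(U_j(t))$ to a bounded set depends continuously on $U_j(t)$ in the $C^{d+1}$ norm over finitely many cubes. We may therefore pass to the limit in the time-integrated equation. By uniqueness, $U(t)=\Psi_tf$. This proves that $\Gamma(f_j)\to\Gamma(f)$.
\end{proof}

We apply this lemma in two ways. First, it shows that $T$-regularity passes from an invariant set to all nearby invariant sets.

\begin{prop}\label{p:open}
Let $X\subset K$ be invariant sets, with $X$ being $T$-regular. Then there is a relatively open set $\cO\subset K$ containing $X$ so that every invariant set $Y\subset\cO$ is $T$-regular.
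\end{prop}

\begin{proof}
Choose $A$ so that $\|u_g(t)\|_{C^{d+1}}\leq A$ for all $g\in X$ and $t\in[0,T]$, and set
\begin{equation}\label{O}
\cO=\{f\in K:\Gamma(f)<A+1\}.
\end{equation}
This set is open in $K$ by Lemma~\ref{l:truncated}. For $g\in X$, the function $u_g$ solves \eqref{NLSA} on $[0,T]$ and so $\Gamma(g)\leq A$. Hence $X\subset\cO$.

Since the flow commutes with integer translations,
\begin{equation}\label{cubes}
\sup_{0\leq t\leq T}\|\Psi_tf\|_{C^{d+1}(D_n)}=\Gamma(\tau_nf)\qtq{for all}n\in\Z^d.
\end{equation}
If $f$ belongs to an invariant set $Y\subset\cO$, it follows that $\|\Psi_tf\|_{C^{d+1}}\leq A+1$ on $[0,T]$. In particular, $\Psi_tf$ solves \eqref{NLS} there. Thus $Y$ is $T$-regular.
\end{proof}

Second, in combination with Proposition~\ref{p:finite}, it shows that blowup cannot be caused by a bounded region alone.

\begin{prop}\label{p:glue}
If $f\in\B$ and $\Hull_\infty(f)$ is $T$-regular, then $T_*(f)>T$.
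\end{prop}

\begin{proof}
Define $A$ and $\cO$ as in \eqref{O}, with $X=\Hull_\infty(f)$ and $K=\Hull(f)$. Then $\tau_nf\in\cO$ for all but finitely many $n\in\Z^d$. Otherwise, these translates would have a limit point in the compact set $K\setminus\cO$ along a sequence with $|n|\to\infty$. This limit would belong to $\Hull_\infty(f)\subset\cO$, which is impossible.

Let $U(t)=\Psi_tf$. By \eqref{cubes}, there is a ball outside of which $\chi[U(t)]\equiv1$ for all $t\in[0,T]$. The function
\[
e=F(U)-F_A(U)\in C([0,T];\B)
\]
vanishes outside this ball and so belongs to $C([0,T];H^k)$ for every $k$.

Let $z$ be the solution of \eqref{z eq} with $z_0=0$ provided by Proposition~\ref{p:finite}. By Sobolev embedding, $z\in C^1([0,T];\B)$. Adding \eqref{NLSA} and \eqref{z eq}, we find that $U+z$ solves \eqref{NLS} on $[0,T]$ with initial data $f$. Lemma~\ref{l:local} then gives $T_*(f)>T$.
\end{proof}

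\begin{proof}[Proof of Theorem~\ref{t:recurrent}]
By \eqref{persist}, the first assertion will follow once we show that $X$ is $T$-regular. Suppose it is not, and let $\mathcal C$ be the collection of invariant subsets of $X$ that are not $T$-regular.

We first show that $\mathcal C$ has a minimal element. Given a chain $\{Y_\alpha\}$ in $\mathcal C$, its intersection $Y_*$ is non-empty by compactness and so is an invariant set. Suppose $Y_*$ were $T$-regular, and let $\cO\supset Y_*$ be given by Proposition~\ref{p:open} with $K=X$. The nested compact sets $Y_\alpha\setminus\cO$ have empty intersection, so one of them is empty. The corresponding $Y_\alpha$ would then be $T$-regular, which is a contradiction. Thus $Y_*\in\mathcal C$, and Zorn's lemma provides a minimal $Y\in\mathcal C$.

Next we show that $Y$ is the hull of one of its elements. For a non-empty relatively open $V\subset Y$, let
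\[
Y_V=\{f\in Y:\ \tau_yf\notin V\text{ for all }y\in\R^d\}.
\]
This is a closed, translation-invariant, proper subset of $Y$, possibly empty. By minimality, it is $T$-regular. If $V'$ is a second non-empty open set, then $Y_V\cup Y_{V'}$ is also $T$-regular and so cannot be all of $Y$. Hence some $f\in Y$ has one translate in $V$ and another in $V'$. The latter belongs to $V'\setminus Y_V$. As $V'$ was arbitrary, $Y_V$ is nowhere dense in $Y$.

Now let $V$ range over a countable base for the compact metric space $Y$. By the Baire category theorem, there is a $g\in Y$ that belongs to none of the sets $Y_V$. This means that $\Hull(g)=Y$.

As $Y$ is not $T$-regular, \eqref{hull} shows that $T_*(g)\leq T$. By Proposition~\ref{p:glue}, the invariant set $\Hull_\infty(g)\subset Y$ is not $T$-regular either. Minimality now gives $\Hull_\infty(g)=Y\ni g$. Thus $g$ is a recurrent element of $X$ with $T_*(g)\leq T$, contrary to hypothesis.

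It remains to prove \eqref{lifespan}. By \eqref{hull}, we have $T_*(g)\geq T_*(f)$ for all $g\in\Hull(f)$. This settles the case $T_*(f)=\infty$. If $T_*(f)<\infty$, we apply the first assertion with $X=\Hull(f)$ and $T=T_*(f)$ to find a recurrent $g\in\Hull(f)$ with $T_*(g)\leq T_*(f)$. Either $g\in\Hull_\infty(f)$ or $g$ is a translate of $f$. In the latter case, recurrence gives $g\in\Hull_\infty(g)=\Hull_\infty(f)$ as well.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:qp}}\label{s:main}

For Theorem~\ref{t:main}, we need the following one-dimensional result.

\begin{thrm}[Klaus \cite{Klaus}]\label{t:line}
Let $d=1$ and $p=3$. Every datum in $M^{\infty,1}(\R)$ generates a global solution of \eqref{NLS} in $C(\R;M^{\infty,1}(\R))$.
\end{thrm}

Let us call $g\in\B$ \emph{planar} if $g(x)=h(\omega\cdot x)$ for some unit vector $\omega$. The profile $h$ is then bounded along with all its derivatives. By Theorem~\ref{t:line} and Lemma~\ref{l:local}, it generates a global solution $u_h$ on the line with the same regularity. As $u_h(t,\omega\cdot x)$ solves \eqref{NLS} on $\R^d$, we conclude that when $p=3$,
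\begin{equation}\label{planar}
T_*(g)=\infty\qtq{for every planar}g\in\B.
\end{equation}

In both proofs below, it suffices to consider positive times. Negative times follow from the symmetry $u(t,x)\mapsto\overline{u(-t,x)}$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Let $g\in\Hull_\infty(f)$, so that $\tau_{y_j}f\to g$ for some sequence with $|y_j|\to\infty$. Passing to a subsequence, we may assume that $y_j/|y_j|\to\omega$. For each fixed $x$, we then have $(x+y_j)/|x+y_j|\to\omega$ and $\nabla f(x+y_j)\to\nabla g(x)$. By Definition~\ref{d:radial},
\[
\nabla g=\omega\,(\omega\cdot\nabla g),
\]
which says that $g$ is planar. Combining \eqref{lifespan} and \eqref{planar}, we obtain $T_*(f)=\infty$. Uniqueness is part of Lemma~\ref{l:local}.

(b) Let $X$ be the closure of $\{\tau_yf:f\in S,\ y\in\R^d\}$. This is an invariant set. Consider an element $g=\lim\tau_{y_j}f_j$, with $f_j\in S$. If $y_j$ has a bounded subsequence, then $g$ is a translate of a radial function. Otherwise, the argument just given shows that $g$ is planar, because the angular gradient of each $f_j$ vanishes identically. In either case, $T_*(g)=\infty$. The uniform bounds now follow from Theorem~\ref{t:recurrent}, and the convergence from Lemma~\ref{l:compact}.

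(c) Apply Proposition~\ref{p:finite} with $U=u_f$, $e=0$, and arbitrary $T$. When $p=3$, we have $r=\frac{6d}{3d-4}$.
\end{proof}

The assumption $p=3$ entered only through \eqref{planar}. For every other power in the range \eqref{range}, the same proof reduces the radial problem to the corresponding problem on the line.

For Theorem~\ref{t:qp}, we use instead that smooth data on $\T^d$ generate global smooth solutions throughout the range \eqref{range}. For the subcritical cases, see \cite{BGT}. Global well-posedness in the critical cases is proved in \cite{IP} for $d=3$ and in \cite{Yue} for $d=4$, with persistence of regularity provided by the local theory of \cite{HTT1,HTT2}. By scaling, $T_*(f)=\infty$ for every smooth $f$ that is periodic with respect to $\ell\Z^d$ for some $\ell>0$.

\begin{proof}[Proof of Theorem~\ref{t:qp}]
For integers $m\geq1$, let
\[
\mathcal A_m=\bigl\{g:\T^n\to\C:\ |\hat g(\xi)|\leq me^{-|\xi|/m}\text{ for all }\xi\in\Z^n\bigr\}.
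\]
These sets are translation invariant, compact in $C^\infty(\T^n)$, and increasing in $m$. Their union consists of all real-analytic functions. It follows that
\[
X_{\Lambda,m}=\{g(\Lambda\,\cdot):g\in\mathcal A_m\}
\]
is an invariant set for each $\Lambda\in\R^{n\times d}$.

Suppose that $\Lambda_0$ has rational entries. Every element of $X_{\Lambda_0,m}$ is then periodic with respect to some $\ell\Z^d$ and so has infinite lifespan. By Theorem~\ref{t:recurrent}, this set is $T$-regular with $T=m$. Let $\cO$ be the neighborhood provided by Proposition~\ref{p:open} inside the invariant set
\[
K=\bigcup_{|\Lambda-\Lambda_0|\leq1}X_{\Lambda,m}.
\]
The map $(g,\Lambda)\mapsto g(\Lambda\,\cdot)$ is continuous and $\mathcal A_m$ is compact. Hence $X_{\Lambda,m}\subset\cO$ for all $\Lambda$ near $\Lambda_0$. We have shown that the open set
\[
\mathcal G_m=\operatorname{int}\bigl\{\Lambda:\ X_{\Lambda,m}\text{ is $m$-regular}\bigr\}
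\]
contains every rational matrix. Therefore $\mathcal G=\bigcap_m\mathcal G_m$ is a dense $G_\delta$.

Let $\Lambda\in\mathcal G$ and let $g$ be real-analytic. For each $\theta\in\T^n$, the function $f_\theta(x)=g(\theta+\Lambda x)$ belongs to $X_{\Lambda,m}$ for all large $m$, and so $T_*(f_\theta)=\infty$. By Lemma~\ref{l:compact}, the function $G(t,\theta)=u_{f_\theta}(t,0)$ is continuous. Finally, $\tau_xf_0=f_{\Lambda x}$, which gives $u_{f_0}(t,x)=G(t,\Lambda x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGOR} \'A.~B\'enyi, K.~Gr\"ochenig, K.~A.~Okoudjou, and L.~G.~Rogers. Unimodular Fourier multipliers for modulation spaces. \emph{J. Funct. Anal.} 246 (2007), 366--384.

\bibitem{BO} \'A.~B\'enyi and K.~A.~Okoudjou. Local well-posedness of nonlinear dispersive equations on modulation spaces. \emph{Bull. Lond. Math. Soc.} 41 (2009), 549--558.

\bibitem{BGT} N.~Burq, P.~G\'erard, and N.~Tzvetkov. Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds. \emph{Amer. J. Math.} 126 (2004), 569--605.

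\bibitem{Cazenave} T.~Cazenave. \emph{Semilinear Schr\"odinger equations}. Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao. Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$. \emph{Ann. of Math.} 167 (2008), 767--865.

\bibitem{DLX} D.~Damanik, Y.~Li, and F.~Xu. Existence, uniqueness and asymptotic dynamics of nonlinear Schr\"odinger equations with quasi-periodic initial data: I. The standard NLS. Preprint, arXiv:2405.19583.

\bibitem{dBD} A.~de Bouard and A.~Debussche. A stochastic nonlinear Schr\"odinger equation with multiplicative noise. \emph{Comm. Math. Phys.} 205 (1999), 161--181.

\bibitem{DSS} B.~Dodson, A.~Soffer, and T.~Spencer. The nonlinear Schr\"odinger equation on $\Z$ and $\R$ with bounded initial data: examples and conjectures. \emph{J. Stat. Phys.} 180 (2020), 910--934.

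\bibitem{FLLZ} J.~Fillman, L.~Li, M.~Luki\'c, and Q.~Zhou. Almost periodic solutions of the cubic defocusing nonlinear Schr\"odinger equation. Preprint, arXiv:2508.01132.

\bibitem{Gallo} C.~Gallo. The Cauchy problem for defocusing nonlinear Schr\"odinger equations with non-vanishing initial data at infinity. \emph{Comm. Partial Differential Equations} 33 (2008), 729--771.

\bibitem{Gerard} P.~G\'erard. The Cauchy problem for the Gross--Pitaevskii equation. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 23 (2006), 765--779.

\bibitem{HTT1} S.~Herr, D.~Tataru, and N.~Tzvetkov. Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$. \emph{Duke Math. J.} 159 (2011), 329--349.

\bibitem{HTT2} S.~Herr, D.~Tataru, and N.~Tzvetkov. Strichartz estimates for partially periodic solutions to Schr\"odinger equations in $4d$ and applications. \emph{J. Reine Angew. Math.} 690 (2014), 65--78.

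\bibitem{IP} A.~D.~Ionescu and B.~Pausader. The energy-critical defocusing NLS on $\T^3$. \emph{Duke Math. J.} 161 (2012), 1581--1612.

\bibitem{KM} C.~E.~Kenig and F.~Merle. Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case. \emph{Invent. Math.} 166 (2006), 645--675.

\bibitem{KOPV} R.~Killip, T.~Oh, O.~Pocovnicu, and M.~Vi\c san. Global well-posedness of the Gross--Pitaevskii and cubic-quintic nonlinear Schr\"odinger equations with non-vanishing boundary conditions. \emph{Math. Res. Lett.} 19 (2012), 969--986.

\bibitem{Klaus} F.~Klaus. Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$. Preprint, arXiv:2609.29147.

\bibitem{KK} F.~Klaus and P.~Kunstmann. Global wellposedness of NLS in $H^1(\R)+H^s(\T)$. \emph{J. Math. Anal. Appl.} 514 (2022), 126359.

\bibitem{KWXZ} S.~Kotani, Y.~Wang, J.~Xu, and S.~Zhang. Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions. Preprint, arXiv:2609.23324.

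\bibitem{LS} Y.~Last and B.~Simon. The essential spectrum of Schr\"odinger, Jacobi, and CMV operators. \emph{J. Anal. Math.} 98 (2006), 183--220.

\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel. On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations. \emph{Invent. Math.} 227 (2022), 247--413.

\bibitem{Oh1} T.~Oh. On nonlinear Schr\"odinger equations with almost periodic initial data. \emph{SIAM J. Math. Anal.} 47 (2015), 1253--1270.

\bibitem{Oh2} T.~Oh. Global existence for the defocusing nonlinear Schr\"odinger equations with limit periodic initial data. \emph{Commun. Pure Appl. Anal.} 14 (2015), 1563--1580.

\bibitem{RV} E.~Ryckman and M.~Vi\c san. Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$. \emph{Amer. J. Math.} 129 (2007), 1--60.

\bibitem{Spencer} T.~Spencer. Dynamics of NLS in the infinite volume limit. Lecture slides, \emph{Path Integrals and Friends}, Helsinki, 2024.

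\bibitem{TVZ} T.~Tao, M.~Vi\c san, and X.~Zhang. The nonlinear Schr\"odinger equation with combined power-type nonlinearities. \emph{Comm. Partial Differential Equations} 32 (2007), 1281--1343.

\bibitem{Xu} F.~Xu. The weakly nonlinear Schr\"odinger equation in higher dimensions with quasi-periodic initial data. Preprint, arXiv:2409.10006.

\bibitem{Yue} H.~Yue. Global well-posedness of the energy-critical nonlinear Schr\"odinger equation on $\T^4$. arXiv:1805.09816.

\end{thebibliography}

\end{document}
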